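\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\Linv}{\overleftarrow{L}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\pp}{\mathrm{pp}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Substitution tilings as quasicrystals with\\
Euclidean and $p$-adic internal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many substitution tilings are known to be model sets whose internal space
has a Euclidean and a $p$-adic part. We show that this is true of every
primitive substitution tiling of $\RR^d$ with pure point diffraction, and
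we determine the internal space. The expansion is arbitrary, and finite
local complexity is not assumed. The result follows from a quantisation
law: for the tiles of any one type, the share of the diffracted intensity
that lies in Bragg peaks is either $0$ or $1/r$, with an integer $r$ that
is the same for all types. A share above one half, for a single type,
thus forces the whole tiling to be a regular model set. We also determine
which expansions occur.
\end{abstract}

\section{Introduction}

Projection and substitution are the two main sources of aperiodically
ordered point sets. The first, in the general form given to it by Meyer
\cite{Meyer}, comes with a complete theory of diffraction \cite{Schl}.
The second is easier to write down, but its diffraction can be of several
types. One would therefore like to know when a substitution can be
described by projection, and from which space.

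Baake, Moody and Schlottmann \cite{BMS} found that $p$-adic internal
spaces are needed for this. They identified the chair tiling and some
other substitution systems as model sets with $p$-adic or mixed internal
spaces, and asked for an exhaustive criterion for pure point diffraction.
The equivalence of pure point spectrum and the model set property was then
proved for lattice substitutions \cite{LM,LMS} and for Pisot substitutions
of the line \cite{BKw,Sing}. For substitutions of finite local complexity
(FLC) in $\RR^d$, Lee \cite{Lee07} obtained inter-model sets, and the
dynamical results of \cite{BLM,BKe} give a route to windows with null
boundary. In this generality, the internal space is an abstract group
built from the spectrum.

The closest results with an explicit internal space are those of Lee,
Akiyama and Lee \cite{LAL}, for unimodular expansions, and of Lee
\cite{Lee22}, who removed unimodularity and obtained a product of a
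Euclidean space and a profinite group. Both require a diagonalisable
expansion whose eigenvalues are algebraic conjugates of equal
multiplicity, because they rest on the rigidity theorem of \cite{LS12}.
The preliminary step from Bragg peaks to the Meyer property is due to Lee
and Solomyak, who assume either FLC \cite{LS08} or that the eigenvalues of
the expansion are algebraic integers \cite{LS19}.

Our aim is to remove all these hypotheses, and also to weaken the
assumption of pure point spectrum.

We first fix the terminology. A \emph{cut and project scheme} consists of
a locally compact Abelian group $G$, a subgroup $L\subset\RR^d$ and a
homomorphism $x\mapsto x^\star$ from $L$ to $G$ with dense image, such
that $\{(x,x^\star)\mid x\in L\}$ is a lattice in $\RR^d\times G$. We
denote the compact quotient by $\TT$, and scale the Haar measure $\mu$ of
$G$ so that $\TT$ has volume $1$. For $\Omega\subset G$, put
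$\Lambda(\Omega)=\{x\in L\mid x^\star\in\Omega\}$. The conditions imposed
on windows in \cite{BMS} are:
\begin{itemize}
\item[\bf W1] $\Omega$ is compact, non-empty, and the closure of its
interior.
\item[\bf W2] $\mu(\partial\Omega)=0$.
\end{itemize}
We call a point set a \emph{regular model set} if it is locally isomorphic
to some $\Lambda(\Omega)$, where $\Omega$ satisfies {\bf W1} and {\bf W2}
and $\partial\Omega\cap L^\star=\emptyset$. Such a set is pure point
diffractive \cite{Schl}.

Next, let $Q$ be a linear map of $\RR^d$ whose eigenvalues all have
modulus greater than $1$. Let $T_1,\dots,T_m$ be non-empty compact sets,
each the closure of its interior, and let $D_{ij}\subset\RR^d$ be finite
sets such that
\begin{equation}\label{tiles}
 QT_j=\bigcup_i\bigcup_{t\in D_{ij}}(T_i+t),
\end{equation}
where the pieces have disjoint interiors. A \emph{tile} is a pair $(i,x)$,
with support $T_i+x$, and the \emph{substitution} is
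$\sigma(j,x)=\{(i,Qx+t)\mid 1\le i\le m,\ t\in D_{ij}\}$. It is
\emph{primitive} if the matrix $S=(\#D_{ij})$ is. An
\emph{$n$-supertile} is a translate of some $\sigma^n(j,0)$. A tiling
$\cT$ of $\RR^d$ is \emph{legal} if each of its finite subsets lies in a
supertile. For such a tiling, put $\Lambda_i=\{x\mid (i,x)\in\cT\}$.

The \emph{return module} $L$ is the group generated by the sets
$\Lambda_i-\Lambda_i$. It spans $\RR^d$, does not depend on $\cT$, and
satisfies $QL\subset L$. So $Q$ induces a linear map $M$ of
$V=L\otimes_\ZZ\RR$, and $\pi M=Q\pi$ for the natural map
$\pi:V\to\RR^d$. The role of the Pisot--Vijayaraghavan property is played
by the following condition.
\begin{itemize}
\item[\bf PV] $L$ is finitely generated, and all eigenvalues of $M$ on
$\ker\pi$ have modulus less than $1$.
\end{itemize}

Finally, write $\delta_\Lambda=\sum_{x\in\Lambda}\delta_x$, and let $B_R$
be the ball of radius $R$ about $0$. If a measure $\omega$ has
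autocorrelation $\gamma$ and diffraction $\hat\gamma$, with pure point
part $\hat\gamma_{\pp}$, its \emph{Bragg share} is
\[
 \beta(\omega)=\lim_{R\to\infty}
 \frac{\hat\gamma_{\pp}(B_R)}{\hat\gamma(B_R)} .
\]

\begin{theorem}\label{main}
For every primitive substitution in $\RR^d$, the number
$\beta=\beta(\delta_{\Lambda_i})$ exists, depends neither on $i$ nor on
the legal tiling, and lies in $\{0\}\cup\{1,\frac12,\frac13,\dots\}$.
\begin{itemize}
\item[\rm(a)] The following are equivalent: $\beta>0$; the Bragg peaks of
some $\Lambda_i$ span $\RR^d$; some $\Lambda_i$ is a Meyer set; {\bf PV}
holds.
\item[\rm(b)] If {\bf PV} holds, $L$ belongs to a cut and project scheme
with internal space
\begin{equation}\label{G}
 G=\ker\pi\times\varprojlim L/Q^nL\;\cong\;
 \RR^{N-d}\times\prod_{p\mid\det M}\ZZ_p^{\,n_p}.
\end{equation}
Here $N$ is the rank of $L$, and $n_p$ is the multiplicity of $0$ as a
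root of the characteristic polynomial of $M$ modulo $p$. The windows
$\Omega_i$ defined by the conjugate substitution \eqref{ifs} satisfy
{\bf W1} and {\bf W2}, and $1/\beta=\sum_i\vol(T_i)\,\mu(\Omega_i)$.
\item[\rm(c)] The following are equivalent: $\beta>1/2$; some $\Lambda_i$
is pure point diffractive; some $\Lambda_i$ is a regular model set in some
scheme; {\bf PV} holds and $(\Lambda_i)_i$ is locally isomorphic to
$(\Lambda(c+\Omega_i))_i$ for almost every $c\in G$.
\end{itemize}
\end{theorem}

All the listed values of $\beta$ occur, so the threshold $1/2$ is sharp.

A point set derived from a tiling can be pure point diffractive even if
the tiling is not. To cover this case, call a measure
\begin{equation}\label{deco}
 \omega=\sum_l w_l\,\delta_{y_l+\Lambda_{i(l)}}
 \qquad(\text{a finite sum, } w_l\in\CC,\ y_l\in\RR^d)
\end{equation}
a \emph{decoration} if it is non-zero and has uniformly discrete support.

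\begin{theorem}\label{decothm}
If a decoration $\omega$ of a legal tiling of a primitive substitution is
pure point diffractive, then {\bf PV} holds, and every non-empty set
$\{y\mid\omega(\{y\})=w\}$ with $w\ne0$ is a regular model set. The
internal space contains \eqref{G} as an open subgroup with finitely
generated quotient.
\end{theorem}

The proofs occupy Sections \ref{s:av}--\ref{s:diff}. In Section
\ref{s:real}, we show that every non-singular hyperbolic integer matrix
arises in this way, and that the exponents in \eqref{G} cannot be lowered
for non-periodic tilings.

\section{Supertiles and volume averages}\label{s:av}

The facts in this section are standard, compare \cite{Prag,LS19,Hof}. We
include the arguments to make clear that they do not use FLC.

Put $q=|\det Q|$ and $v_i=\vol(T_i)$. By \eqref{tiles}, the row vector $v$
satisfies $vS\ge qv$, while the volumes of the interiors satisfy the
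opposite inequality. Hence $q$ is the Perron--Frobenius eigenvalue of $S$.
For a vector $u\ge0$, we therefore have
\begin{equation}\label{pf}
\begin{aligned}
 Su\ge qu\ &\Longrightarrow\ Su=qu,\\
 S'u\ge q^nu,\quad 0\le S'\le S^n,\quad S'\ne S^n\
 &\Longrightarrow\ u=0,
\end{aligned}
\end{equation}
and likewise for row vectors. In particular, $vS=qv$. For large $n$, some
tile of $\sigma^n(1,0)$ lies in the interior of $Q^nT_1$, and so does not
contribute to its boundary. The second rule then gives
$\vol(\partial T_i)=0$ for all $i$.

Let $D^n_{ij}=\{t\mid(i,t)\in\sigma^n(j,0)\}$, and let $\rho>0$ be the
vector with $S\rho=q\rho$ and $\sum_iv_i\rho_i=1$. Then
$\#D^n_{ij}/(q^nv_j)\to\rho_i$. In a legal tiling, any large ball or
ellipsoid is filled by non-overlapping $n$-supertiles, up to a boundary
layer whose width depends only on $n$. Thus $\Lambda_i$ is a Delone set of
uniform density $\rho_i$. Also, all legal tilings have the same finite
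patches, and each patch occurs in every sufficiently large ball.

Let $\omega$ be a decoration, and let $\omega_{n,j}$ be the finite measure
obtained from \eqref{deco} on replacing each $\Lambda_i$ by $D^n_{ij}$.
For $g\in C_c(\RR^d)$, put
$s_{n,j}=(\omega_{n,j}*\tilde\omega_{n,j})(g)$. Since
$\vol(\partial T_j)=0$, only $o(q^n)$ points of $\omega_{n,j}$ lie within
a given distance of $\partial(Q^nT_j)$. Hence
\[
 \Big|s_{n+\ell,j}-\sum_i(S^\ell)_{ij}\,s_{n,i}\Big|\le\eta_nq^{n+\ell}
\]
for all $\ell$, where $\eta_n\to0$. Letting first $\ell$ and then $n$ tend
to infinity shows that $s_{\ell,j}/(q^\ell v_j)$ has a limit independent
of $j$. So the autocorrelation $\gamma$ of $\omega$ exists, and is the
same for all legal tilings.

We may therefore choose a convenient tiling. For large $\ell$, some tile
$(1,t)$ of $\sigma^\ell(1,0)$ lies in the interior of $Q^\ell T_1$. With
$x_0=(1-Q^\ell)^{-1}t$, the tile $(1,x_0)$ belongs to
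$\sigma^\ell(1,x_0)$ and has $0$ in its interior. Its iterates increase to
a legal tiling $\cT$ fixed by $\sigma^\ell$. Replace $\sigma$ by
$\sigma^\ell$, which affects neither legality, nor {\bf PV}, nor the group
\eqref{G}. Then translate the prototiles so that the initial tile is
$(1,0)$ and $0\in\Lambda_i$ for all $i$. Now
\begin{equation}\label{fix}
 \Lambda_i=\bigcup_nD^n_{i1},\qquad
 \Lambda_i=\bigsqcup_j\bigsqcup_{t\in D^n_{ij}}(Q^n\Lambda_j+t),\qquad
 D_{ij}\subset\Lambda_i\subset L .
\end{equation}
Every point of $\Lambda_i$ is a finite sum $\sum_nQ^nt_n$, with $t_n$ in
the finite set $D=\bigcup D_{ij}$. Thus $D$ generates $L$ as a
$\ZZ[Q]$-module. We keep this normalisation until the end of Section
\ref{s:diff}.

Write $e(t)=\exp(2\pi\mathrm it)$, and let $\langle\cdot\rangle$ denote
the mean of a function along the balls $B_R$. The measure $\hat\gamma$ is
positive and translation bounded, and
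\begin{equation}\label{wiener}
 \int|\hat\varphi|^2\,d\hat\gamma=\big\langle|\varphi*\omega|^2\big\rangle
\end{equation}
for bounded measurable $\varphi$ of compact support. Take
$\varphi(x)=e(k\cdot x)1_{B_R}(x)/\vol(B_R)$, for which
$|\hat\varphi(\xi)|^2\le C(1+R|\xi-k|)^{-d-1}$. Dominated convergence
gives
\begin{equation}\label{peak}
 \hat\gamma(\{k\})=\lim_{R\to\infty}\big\langle|A_R(k,\cdot)|^2\big\rangle,
 \qquad
 A_R(k,a)=\frac1{\vol(B_R)}\int_{a+B_R}e(-k\cdot x)\,d\omega(x).
\end{equation}
If instead $\varphi$ has small enough support, the terms of
$\varphi*\omega$ do not overlap, and
\begin{equation}\label{total}
 \int|\hat\varphi|^2\,d\hat\gamma=I\,\|\varphi\|_2^2,\qquad
 I=\lim_{R\to\infty}\frac1{\vol(B_R)}\sum_{y\in B_R}|\omega(\{y\})|^2 .
\end{equation}
Here $I>0$, because patches recur with bounded gaps.

\begin{lemma}\label{dens}
Let $\nu$ be a positive, translation bounded measure such that
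$\int|\hat\varphi|^2d\nu=c\|\varphi\|_2^2$ for all smooth $\varphi$
supported near $0$. Then $\nu(B_R)/\vol(B_R)\to c$. If $c=0$, then
$\nu=0$.
\end{lemma}

\begin{proof}
Fix such a $\varphi$ with $\|\varphi\|_2=1$, and put $g=|\hat\varphi|^2$.
Multiplying $\varphi$ by characters gives $\int g(k-\xi)\,d\nu(k)=c$ for
all $\xi$, which proves the last claim. Integration over $\xi\in B_R$
gives $\int(1_{B_R}*g)\,d\nu=c\vol(B_R)$. The function
$1_{B_R}*g-1_{B_R}$ decays rapidly with the distance from $\partial B_R$,
uniformly in $R$, so its integral against $\nu$ is $O(R^{d-1})$.
\end{proof}

In particular, $\hat\gamma(B_R)\sim I\vol(B_R)$. A proper subspace carries
only $O(R^{d-1})$ of this mass. Hence \emph{$\beta(\omega)=0$ whenever the
Bragg peaks of $\omega$ fail to span $\RR^d$.}

\section{Inverse limits and the internal space}\label{s:int}

In this section, $L$ may be any subgroup that spans $\RR^d$ and satisfies
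$QL\subset L$ and {\bf PV}. Then $\det M\ne0$, and $V=V^u\oplus V^s$,
where $M$ expands $V^u$ and contracts $V^s=\ker\pi$. We identify $V^u$
with $\RR^d$ by means of $\pi$. Following the construction used for the
examples in \cite{BMS}, put
\[
 \Linv=\varprojlim L/Q^nL,\qquad G=V^s\times\Linv,\qquad
 x^\star=\big(x_s,(x\bmod Q^nL)_n\big),
\]
where $x_s$ is the component of $x\otimes1$ in $V^s$. Since $L$ is a
lattice in $V$ and $\Linv$ is compact, the points $(x,x^\star)$ form a
lattice in $\RR^d\times G$.

The projection of $L$ to $V^s$ is dense. Otherwise, some non-zero linear
form $\lambda$ would be integral on $L$ and vanish on $V^u$, and the
non-zero integral forms $\lambda M^n$ would tend to $0$. It follows that
each coset of $Q^nL$ has dense projection as well. So $L^\star$ is dense
in $G$, and we have a cut and project scheme.

The group $\Linv$ is the product of the groups $\varprojlim L_p/M^nL_p$,
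where $L_p=L\otimes\ZZ_p$. By Hensel's lemma, the characteristic
polynomial of $M$ factors over $\ZZ_p$ into monic polynomials $P_0$ and
$P_1$, with $P_0\equiv X^{n_p}$ modulo $p$ and $P_1(0)$ a unit. Then
$L_p=\ker P_0(M)\oplus\ker P_1(M)$. The map $M$ is invertible on the
second summand. On the first, which has rank $n_p$, it is injective and
its powers tend to $0$. The inverse limit is therefore $\ZZ_p^{\,n_p}$,
which proves \eqref{G}.

We also write $M$ for the continuous endomorphism of $G$ with
$Mx^\star=(Qx)^\star$. It is a contraction for a suitable complete metric,
and it maps $G$ homeomorphically onto an open subgroup of index
$[L:QL]=|\det M|$. Hence
\begin{equation}\label{scale}
 \mu(MK)=\frac{|\det(M|_{V^s})|}{|\det M|}\,\mu(K)=\frac{\mu(K)}q
\end{equation}
for compact $K\subset G$.

The \emph{Fourier module} $F$ is the set of $k\in\RR^d$ for which there is
a continuous character $\chi_k$ of $G$ with
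$\chi_k(x^\star)=e(k\cdot x)$ for all $x\in L$. The characters of $\TT$
are exactly the functions $(u,h)\mapsto e(k\cdot u)\chi_k(-h)$ with
$k\in F$.

\section{Bragg peaks and the return module}\label{s:bragg}

We return to an arbitrary primitive substitution. At this point, nothing
is known about the rank of $L$ or the arithmetic nature of $Q$. The next
result takes the place of the rigidity theorem in the earlier work.

\begin{prop}\label{arith}
If the Bragg peaks of a decoration span $\RR^d$, then {\bf PV} holds. If
{\bf PV} holds, all Bragg peaks of all decorations lie in $F$.
\end{prop}

We need two lemmas. Let $\|t\|$ be the distance from $t$ to $\ZZ$. The
estimate in the first lemma is of the kind used by Bufetov and Solomyak
for spectral measures \cite{BuS}.

\begin{lemma}\label{l2}
If $\hat\gamma(\{k\})>0$, then $\sum_n\|k\cdot Q^nz\|^2<\infty$ for all
$z\in L$.
\end{lemma}

\begin{proof}
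Put $a_{n,j}=\hat\omega_{n,j}(k)$ and
$\alpha_n=\max_j|a_{n,j}|/(q^nv_j)$. We have
\begin{equation}\label{rec}
 a_{n+\ell,j}=\sum_i\sum_{t\in D^\ell_{ij}}e(-k\cdot Q^nt)\,a_{n,i},
\end{equation}
so $\alpha_n$ is non-increasing, since $vS=qv$. Filling balls with
$n$-supertiles shows that $\limsup_R\sup_a|A_R(k,a)|\le\alpha_n$. By
\eqref{peak}, the limit $\alpha$ of the $\alpha_n$ is positive.

The $z$ for which the series converges form a group, so we may assume
that $0\ne z\in\Lambda_i-\Lambda_i$. By legality and primitivity, there is
an $\ell$ such that, for every $j$, the set $D^\ell_{ij}$ contains two
points that differ by $z$. Combine the corresponding terms in \eqref{rec},
and use $|1+e(\theta)|\le2-4\|\theta\|^2$. This gives
\[
 \alpha_{n+\ell}\le\alpha_n\big(1-\kappa\|k\cdot Q^nz\|^2\big),
\]
with $\kappa>0$ independent of $n$. Therefore
$\kappa\alpha\sum_n\|k\cdot Q^nz\|^2\le
\sum_n(\alpha_n-\alpha_{n+\ell})\le\ell\alpha_0$.
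\end{proof}

It is the square summability that lets us dispense with algebraic
assumptions on $Q$. We use Pisot's determinant argument
\cite[Ch.~I]{Salem}.

\begin{lemma}\label{pisot}
If $\sum_n\|k\cdot Q^nz\|^2<\infty$, there is a monic $P\in\ZZ[X]$ with
$k\cdot Q^nP(Q)z=0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $a_n$ be an integer nearest to $k\cdot Q^nz$, and let
$\sum_{j=0}^dc_jX^j$, with $c_d=1$, be the characteristic polynomial of
$Q$. Then $b_n=\sum_jc_ja_{n+j}$ is square summable, so
$\tau_j=(\sum_{n\ge j}b_n^2)^{1/2}$ tends to $0$. In the matrix
$(a_{i+j})_{0\le i,j\le n}$, column operations turn column $j\ge d$ into
$(b_{i+j-d})_i$. The first $d$ columns have norm at most $C^n$, for some
constant $C$. By Hadamard's inequality, the determinant has modulus at
most $C^{dn}\tau_0\cdots\tau_{n-d}$, which tends to $0$. Being an integer,
it vanishes for all large $n$.

By Kronecker's criterion, $\sum a_nX^n$ is a rational function. By Fatou's
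lemma, its denominator can be taken in $\ZZ[X]$ with constant term $1$
(for both results, see \cite[Ch.~I]{Salem}). So $(a_n)$ eventually
satisfies a linear recurrence with a monic polynomial $P\in\ZZ[X]$, and
$u_n=k\cdot Q^nP(Q)z$ tends to $0$. The vectors $(u_n,\dots,u_{n+d-1})$
form an orbit of the companion matrix of $Q$, which is expanding. Hence
they are all zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arith}]
Let $k_1,\dots,k_d$ be linearly independent Bragg peaks. Apply the lemmas
to each of them and to each $z\in D$, and let $P$ be the product of the
resulting polynomials. For $z\in D$, the vector $P(Q)z$ is orthogonal to
$k_1,\dots,k_d$, and thus zero. As $P$ is monic and $D$ generates $L$ over
$\ZZ[Q]$, the group $L$ is finitely generated.

Write $V=V^-\oplus V^+$, where the eigenvalues of $M$ have modulus less
than $1$ on $V^-$ and at least $1$ on $V^+$. Let $k$ be any Bragg peak.
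Lemma \ref{l2}, applied to a basis of $L$, gives linear forms with
\begin{equation}\label{forms}
 k\cdot\pi(M^nv)=\lambda_n(v)+\varepsilon_n(v)\quad(v\in V),\qquad
 \lambda_n(L)\subset\ZZ,\qquad\varepsilon_n\to0 .
\end{equation}
The form $\varepsilon_nM-\varepsilon_{n+1}=\lambda_{n+1}-\lambda_nM$ is
integral and tends to $0$, so it vanishes for $n\ge n_0$. For these $n$,
we get $\varepsilon_nM^j\to0$ as $j\to\infty$, and hence $\varepsilon_n$
vanishes on $V^+$.

Choose a common $n_0$ for $k_1,\dots,k_d$. Let $K$ be the common kernel of
all forms $\lambda_n$ with $n\ge n_0$ that belong to these $d$ peaks. The
forms are integral, so $K$ is spanned by $K\cap L$. For $z\in K\cap L$,
equation \eqref{forms} gives $Q^nz\to0$, whence $z=0$. Thus $K=\{0\}$. On
the other hand, \eqref{forms} shows that $V^+\cap\ker\pi\subset K$. Since
$Q$ is expanding, we also have $V^-\subset\ker\pi$. So $\ker\pi=V^-$,
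which is {\bf PV}.

Now assume {\bf PV}, and let $k$ be a Bragg peak of any decoration. Then
\eqref{forms} is again available, with $V^+=V^u$. For $x\in Q^{n_0}L$, it
gives $e(k\cdot x)=e(\varepsilon_{n_0}(M^{-n_0}x_s))$. Thus
$e(k\cdot x)\to1$ as $x^\star\to0$. This character of $L$ therefore
factors through $L^\star$ and extends continuously to $G$, so $k\in F$.
\end{proof}

\section{The windows}\label{s:win}

Assume {\bf PV}, and let $\Omega_i$ be the closure of $\Lambda_i^\star$.
It is compact, because each point of $\Lambda_i^\star$ is a finite sum
$\sum_nM^nt_n^\star$ with $t_n\in D$. By \eqref{fix}, the $\Omega_i$ form
the unique non-empty compact solution of
\begin{equation}\label{ifs}
 \Omega_i=\bigcup_j\bigcup_{t\in D_{ij}}(M\Omega_j+t^\star).
\end{equation}
We call the sets $M^n\Omega_j+t^\star$ with $t\in D^n_{ij}$ the
\emph{pieces} of $\Omega_i$ of level $n$. Their diameters tend to $0$.

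These windows generalise Rauzy fractals. For those, the properties below,
including a constant covering degree, are known \cite{BKw,Sing}. Baake and
Grimm \cite{BG} use uniform distribution in such windows to compute the
amplitudes of one-dimensional Pisot inflations.

\begin{prop}\label{win}
Each $\Omega_i$ satisfies {\bf W1} and {\bf W2}. There is a positive
integer $r$ such that $\mu(\Omega_i)=r\rho_i$ for all $i$. For every
Riemann integrable function $g$ on $G$,
\begin{equation}\label{equi}
 \lim_{R\to\infty}\frac1{\vol(B_R)}\sum_{x\in\Lambda_i\cap(a+B_R)}g(x^\star)
 =\frac1r\int_{\Omega_i}g\,d\mu ,
\end{equation}
uniformly in $a$.
\end{prop}

\begin{proof}
Let $U\subset G$ be non-empty, open and relatively compact. Each
$x\in\Lambda(U)$ lies within a bounded distance of some $y\in\Lambda_i$,
and $(x-y)^\star\in U-\Omega_i$. So $x-y$ lies in a fixed finite set
$Y\subset L$. As $L^\star$ is dense, $U\subset\Omega_i+Y^\star$, and hence
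$\Omega_i$ has interior points. Then all pieces have interior points too,
which gives {\bf W1}.

By \eqref{ifs} and \eqref{scale},
$q\mu(\Omega_i)\le\sum_jS_{ij}\mu(\Omega_j)$. Rule \eqref{pf} turns this
into an equality. Thus $\mu(\Omega_i)=r\rho_i$ for some real $r>0$, and
the pieces of $\Omega_i$ of a given level are disjoint up to null sets.
For large $n$, some piece of $\Omega_1$ lies in $\inte\Omega_1$. Each
$\partial\Omega_i$ is covered by the boundaries of the pieces of
$\Omega_i$, and for $i=1$ this piece can be omitted. The second rule in
\eqref{pf} gives {\bf W2}.

In the disjoint union \eqref{fix}, the set $Q^n\Lambda_j+t$ has uniform
density $\rho_j/q^n$. Its image in $G$ lies in a piece of measure
$r\rho_j/q^n$. For continuous $g$, formula \eqref{equi} follows by letting
$n\to\infty$, and the general case follows by approximation from above and
below.

It remains to show that $r$ is an integer. For $k\in F$, formula
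\eqref{equi} shows that
\[
 A_i(k):=\lim_{R\to\infty}\frac1{\vol(B_R)}
 \sum_{x\in\Lambda_i\cap B_R}e(-k\cdot x)
 =\frac1r\int_{\Omega_i}\overline{\chi_k}\,d\mu .
\]
Consider the bounded, integer-valued function
\[
 \Theta(u,h)=\sum_i\sum_{x\in L}1_{T_i}(u-x)\,1_{\Omega_i}(x^\star-h)
\]
on $\TT$. Its Fourier coefficient at $k\in F$ is
$r\sum_i\widehat{1_{T_i}}(k)A_i(k)$. Since $\cT$ is a tiling,
$\sum_i\sum_{x\in\Lambda_i}1_{T_i}(u-x)=1$ for almost all $u$. Multiplying
this identity by $e(-k\cdot u)$ and taking the mean, we see that
$\sum_i\widehat{1_{T_i}}(k)A_i(k)$ is $1$ for $k=0$ and $0$ otherwise. So
$\Theta=r$ almost everywhere.
\end{proof}

\section{Diffraction}\label{s:diff}

We still assume {\bf PV}, and consider a decoration $\omega$ as in
\eqref{deco}. To accommodate the shifts $y_l$, let
$\Gamma=L+\sum_l\ZZ y_l$, with the discrete topology, and put
\[
 G'=(G\times\Gamma)\big/\{(x^\star,-x)\mid x\in L\}.
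\]
Then $G$ is an open subgroup of $G'$, with quotient $\Gamma/L$. For
$y\in\Gamma$, let $y^\star$ be the class of $(0,y)$. This extends the map
$\star$ and gives a cut and project scheme with the same $\TT$, hence the
same $F$. The measure $\mu$ and the characters $\chi_k$ extend
accordingly. If all $y_l$ lie in $L$, then $G'=G$. Define
\[
 f=\frac1r\sum_lw_l\,1_{y_l^\star+\Omega_{i(l)}},\qquad
 E=\bigcup_l\big(y_l^\star+\partial\Omega_{i(l)}\big).
\]
The set $E$ is compact, null and nowhere dense, and $f$ is locally
constant outside $E$.

\begin{prop}\label{share}
We have
\[
 \hat\gamma_{\pp}=\sum_{k\in F}|A(k)|^2\delta_k,\qquad
 A(k)=\int f\,\overline{\chi_k}\,d\mu,\qquad
 \beta(\omega)=\frac1I\int|f|^2d\mu .
\]
The diffraction is pure point if and only if $\beta(\omega)=1$.
\end{prop}

\begin{proof}
For $k\in F$, formula \eqref{equi} shows that $A_R(k,a)\to A(k)$ uniformly
in $a$. The expression for $\hat\gamma_{\pp}$ now follows from
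\eqref{peak} and Proposition \ref{arith}.

The function $(u,h)\mapsto\sum_{y\in\Gamma}\varphi(u-y)f(y^\star-h)$ on
$\TT$ has the Fourier coefficients $\hat\varphi(k)A(k)$. If $\varphi$ has
small enough support, at most one term of the sum is non-zero at any
point, because $f$ has compact support. Parseval's identity then reads
\[
 \int|\hat\varphi|^2\,d\hat\gamma_{\pp}=\|\varphi\|_2^2\int|f|^2d\mu .
\]
Compare this with \eqref{total}, and apply Lemma \ref{dens} to
$\hat\gamma_{\pp}$ and to $\hat\gamma-\hat\gamma_{\pp}$.
\end{proof}

\begin{prop}\label{exact}
Suppose that $\omega$ is pure point diffractive. Then
$\omega(\{y\})=f(y^\star)$ for every $y\in\Gamma$ with $y^\star\notin E$.
If $c\in G$ satisfies $(c+E)\cap\Gamma^\star=\emptyset$, then $\omega$ is
locally isomorphic to $\omega_c=\sum_{y\in\Gamma}f(y^\star-c)\,\delta_y$.
\end{prop}

\begin{proof}
The uniform distribution theorem for model sets \cite{Moody02} states that
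$\vol(B_R)^{-1}\sum_{y\in\Gamma\cap B_R}g(y^\star)\to\int g\,d\mu$ for
Riemann integrable $g$ of compact support. Expand the square below, and
use this theorem for $g=|f|^2$ and \eqref{equi} for the mixed terms. With
Proposition \ref{share}, we get
\begin{equation}\label{msq}
 \lim_{R\to\infty}\frac1{\vol(B_R)}\sum_{y\in\Gamma\cap B_R}
 |\omega(\{y\})-f(y^\star)|^2=I-\int|f|^2d\mu=0 .
\end{equation}

Fix $y\in\Gamma$ with $y^\star\notin E$. The value $\omega(\{y\})$ depends
only on which of the tiles $(i(l),y-y_l)$ belong to $\cT$. For large $n$,
their supports all lie in $Q^nT_1$. Since $\cT$ contains the supertile
$\sigma^n(1,0)+Q^nz$ for every $z\in\Lambda_1$, including $z=0$, the
weight of $\omega$ is constant on $y+Q^n\Lambda_1$. The image of this set
in $G'$ lies in $y^\star+M^n\Omega_1$, on which $f$ equals $f(y^\star)$ if
$n$ is large. As $y+Q^n\Lambda_1$ has positive density, \eqref{msq} forces
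$\omega(\{y\})=f(y^\star)$.

Now fix $R$. Only finitely many $y\in\Gamma\cap B_R$ have $y^\star-c$ in a
given compact neighbourhood of $\bigcup_l(y_l^\star+\Omega_{i(l)})$, and
none has $y^\star-c\in E$. Choose $y_0\in\Gamma$ with $y_0^\star$ close
enough to $-c$. Then, for all $y\in\Gamma\cap B_R$, we have
$(y+y_0)^\star\notin E$ and
\[
 \omega(\{y+y_0\})=f(y^\star+y_0^\star)=f(y^\star-c).
\]
So every patch of $\omega_c$ occurs in $\omega$. The converse follows,
because each patch of $\omega$ occurs in $\omega$ within every
sufficiently large ball.
\end{proof}

Since $\Gamma$ is countable and $E$ is null, almost every $c\in G$
satisfies the condition of Proposition \ref{exact}.

\begin{proof}[Proof of Theorem \ref{main}]
If {\bf PV} fails, Proposition \ref{arith} confines the Bragg peaks of
each $\Lambda_i$ to a proper subspace, and $\beta=0$. If {\bf PV} holds,
take $\omega=\delta_{\Lambda_i}$. Then $f=1_{\Omega_i}/r$ and $I=\rho_i$,
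so
\[
 \beta(\delta_{\Lambda_i})=\frac{\mu(\Omega_i)}{r^2\rho_i}=\frac1r .
\]
Since $\sum_iv_i\mu(\Omega_i)=r$, this proves the first assertion, part
(b), and part (a) apart from the Meyer property.

Under {\bf PV}, the set
$\Lambda_i-\Lambda_i\subset\Lambda(\Omega_i-\Omega_i)$ is uniformly
discrete, so $\Lambda_i$ is a Meyer set. Conversely, if $\Lambda_i$ is a
Meyer set, the $k$ with $|e(k\cdot x)-1|\le1/2$ for all $x\in\Lambda_i$
form a relatively dense set \cite{Meyer,Moody97}. By \eqref{peak}, they
are all Bragg peaks. This completes (a).

If $\beta>1/2$, then $r=1$. Each $\Lambda_i$ is then pure point
diffractive by Proposition \ref{share}, with $f=1_{\Omega_i}$. The last
condition in (c) follows from Proposition \ref{exact}, in whose proof one
$y_0$ can be chosen for all $i$. That condition makes each $\Lambda_i$ a
regular model set. A regular model set in any scheme is pure point
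diffractive, and this in turn gives $\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decothm}]
As $\beta(\omega)=1$, the Bragg peaks span $\RR^d$, and {\bf PV} holds.
For $w\ne0$, let $\Omega^{(w)}$ be the closure of the open set
$\{h\notin E\mid f(h)=w\}$. It is compact, and its boundary lies in $E$.
If it is not empty, it thus satisfies {\bf W1} and {\bf W2}. With $c$ as
in Proposition \ref{exact}, the points of weight $w$ in $\omega_c$ form
the set $\Lambda(c+\Omega^{(w)})$, and the boundary of $c+\Omega^{(w)}$
misses $\Gamma^\star$.
\end{proof}

\section{Which expansions and internal spaces occur}\label{s:real}

Theorem \ref{main} has a converse. Its proof follows the known passage
from Markov partitions to self-affine tilings, compare \cite{Prag,BGa},
with a solenoid in place of a torus.

\begin{theorem}\label{real}
An expanding map $Q$ is the expansion of a primitive substitution with
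$\beta=1$ if and only if it is linearly conjugate to the restriction, to
its expanding subspace, of an integer matrix $M$ with no eigenvalue of
modulus $0$ or $1$. For every such $M$, the substitution can be chosen so
that its internal space is the group on the right of \eqref{G}.
\end{theorem}

\begin{proof}
Necessity follows from {\bf PV}. Conversely, let such an $M$ of size $N$
be given. Its contracting subspace meets $\ZZ^N$ only in $0$. So $\ZZ^N$
projects isomorphically onto a subgroup $L$ of the expanding subspace
$\RR^d$, and Section \ref{s:int} applies to $L$.

The map $\Psi(u,h)=(Qu,Mh)$ induces an automorphism of $\TT$, because
$MG+L^\star=G$, and $x^\star\in MG$ only for $x\in QL$. It expands the
local factor $\RR^d$ and contracts the local factor $G$, which makes $\TT$
a Smale space. It is mixing, since the dual map $Q^{\mathsf T}$ has no
non-zero periodic point in $F$.

A mixing Smale space has Markov partitions of arbitrarily small diameter
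\cite[Ch.~7]{Ruelle}. Lifted to $\RR^d\times G$, this says the following.
There are finitely many pairs of sets $T_i\subset\RR^d$ and
$W_i\subset G$, all with property {\bf W1}, such that the sets
\[
 R_{i,x}=(T_i+x)\times(x^\star-W_i),\qquad x\in L,
\]
cover $\RR^d\times G$ and have disjoint interiors. Moreover, if $D_{ij}$
is the set of $t\in L$ for which $\Psi(\inte R_{j,0})$ meets
$\inte R_{i,t}$, then
\begin{equation}\label{markov}
 T_i+t\subset QT_j\quad\text{and}\quad MW_j+t^\star\subset W_i
 \qquad(t\in D_{ij}).
\end{equation}
By mixing, the matrix $(\#D_{ij})$ is primitive.

Call $h\in G$ generic if no $M^nh$ with $n\ge0$ lies in a set
$x^\star-\partial W_i$. Such points are dense, by Baire's theorem. For
generic $h$, the set $\cT_h=\{(i,x)\mid x^\star-h\in W_i\}$ is a tiling.
If also $-h\in W_j$, the tiles of $\cT_{Mh}$ that meet $\inte QT_j$ are
exactly the $(i,t)$ with $t\in D_{ij}$. This proves \eqref{tiles}, so we
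have a primitive substitution, and \eqref{markov} gives
$\sigma^n(j,0)\subset\cT_{M^nh}$ for all $n$.

The interiors of the sets $\Psi(R_{j,0})-(t,t^\star)$, with $t\in L$, have
dense union, and those that meet $\inte R_{i,0}$ have $t\in D_{ij}$.
Together with \eqref{markov}, this shows that the $W_i$ solve \eqref{ifs}.
They therefore satisfy {\bf W2}, by the argument of Proposition \ref{win}.

Each $\cT_h$ is legal. Indeed, a finite subset of $\cT_h$ persists when
$h$ varies in some open neighbourhood $U$. Since $\TT$ is compact and
$L^\star$ is dense, there is an $R$ such that, for every $h'\in G$, each
ball of radius $R$ contains an $x\in L$ with $h'-x^\star\in U$. So our
finite subset occurs in every large ball of every $\cT_{h'}$, and hence in
a supertile. The sets $\Lambda_i=\Lambda(h+W_i)$ of this legal tiling are
regular model sets, so $\beta=1$.

Finally, the return module $L'\subset L$ of $\cT_h$ contains all $x\in L$
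with $x^\star$ in some open neighbourhood of $0$. By the density of
$L^\star$, it contains all $x\in L$ with $x^\star$ in the subgroup
generated by that neighbourhood. Hence $Q^nL\subset L'$ for some $n$. So
$Q$ has the same characteristic polynomial on $L'$ as on $L$.
\end{proof}

A periodic tiling may admit a smaller internal space, as the substitution
$a\to aa$ shows. In the absence of periods, this does not happen.

\begin{theorem}\label{minimal}
Suppose that $\cT$ has no non-zero period, and that all $\Lambda_i$ are
regular model sets in a scheme with internal space
$\RR^a\times\prod_p\ZZ_p^{\,a_p}\times\Delta$, where $\Delta$ is discrete
and finitely generated. Then $a\ge N-d$, and $a_p\ge n_p$ for all $p$. In
particular, a non-periodic tiling with $\beta=1$ has a Euclidean internal
space if and only if $\det M=\pm1$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, {\bf PV} holds. So $\cT$ has FLC, because
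$\Lambda_i-\Lambda_j\subset\Lambda(\Omega_i-\Omega_j)$. For a non-periodic
repetitive fixed point with FLC, $k$ is a dynamical eigenvalue if and only
if $e(k\cdot Q^nz)\to1$ for all $z\in L$ \cite[Thm.~3.13]{Sol}. Every
$k\in F$ has this property, since $e(k\cdot Q^nz)=\chi_k(M^nz^\star)$.

The pure point diffractive measure $\sum_i2^i\delta_{\Lambda_i}$
determines $\cT$ locally, so its Bragg peaks generate the group of
eigenvalues \cite{BL}. These peaks lie in the Fourier module $F_1$ of the
given scheme \cite{Schl}. Thus $F\subset F_1$.

The compact factor $\prod_p\ZZ_p^{\,a_p}$ embeds in the compact group dual
to $F_1$, and the quotient is a Lie group of dimension $d+a$. By duality,
$F_1$ has a finitely generated subgroup $F_1^0$ of rank $d+a$ with
\[
 F_1/F_1^0\cong\bigoplus_p(\QQ_p/\ZZ_p)^{a_p}.
\]
In the same way, $F$ has a finitely generated subgroup $F^0$ of rank $N$,
with exponents $n_p$ in the quotient. Comparing ranks gives $N\le d+a$.
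The group $F\cap F_1^0$ is finitely generated of rank $N$, hence
commensurable with $F^0$. So $F/(F\cap F_1^0)$ contains
$(\QQ_p/\ZZ_p)^{n_p}$. As it embeds in $F_1/F_1^0$, we get $n_p\le a_p$.
\end{proof}

\section{Examples}

\paragraph{A limit-quasiperiodic chain and a Jordan block.}
For the rule $a\to aab$, $b\to abab$ of \cite{BMS}, we have
$L=\ZZ[\sqrt2]$, and $Q=2+\sqrt2$ acts on it by
$M_0=\left(\begin{smallmatrix}2&2\\1&2\end{smallmatrix}\right)$. The
characteristic polynomial is $X^2-4X+2$, so $G=\RR\times\ZZ_2^2$. Property
{\bf W2}, which was left open in \cite{BMS}, is an instance of Theorem
\ref{main}(b). This chain is also within the scope of \cite{Sing,Lee22}.

Now apply Theorem \ref{real} to
$M=\left(\begin{smallmatrix}M_0&1\\0&M_0\end{smallmatrix}\right)$. We
obtain a planar substitution tiling with pure point diffraction and
internal space $\RR^2\times\ZZ_2^4$. Its expansion is a Jordan block with
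eigenvalue $2+\sqrt2$, so neither the lattice theory nor \cite{LAL,Lee22}
applies to it.

\paragraph{Cyclic Thue--Morse chains.}
For $r\ge2$, take unit intervals labelled by $j\in\ZZ/r\ZZ$, with the rule
$j\to j\,(j+1)$. Here $L=\ZZ$ and $G=\ZZ_2$, and \eqref{ifs} is solved by
$\Omega_j=\ZZ_2$ for all $j$. Theorem \ref{main}(b) gives $\beta=1/r$.

\paragraph{A sheared tiling.}
Condition {\bf PV} cannot be replaced by a condition on $Q$ alone, even
under FLC. (Without FLC, this is shown by an example of Kenyon
\cite{Ken}.) Let $(\epsilon_0,\dots,\epsilon_3)=(1,1,-1,1)$ and
$(s_0,\dots,s_3)=(0,1,2,1)$. By the contraction principle, there is a
continuous function $g$ on $[0,1]$, of Kiesswetter's type, with $g(0)=0$,
$g(1)=1$ and $2g((l+x)/4)=s_l+\epsilon_lg(x)$. For $\theta\in\RR$, put
\[
 T_{\pm1}=\{(x,y\pm\theta g(x))\mid0\le x,y\le1\},\qquad
 Q=\operatorname{diag}(4,2).
\]
Then
\[
 QT_{\pm1}=\bigcup_{l=0}^3\bigcup_{j=0}^1
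 \big(T_{\pm\epsilon_l}+(l,j\pm\theta s_l)\big)
\]
defines a primitive substitution. Its supertiles consist of columns of
tiles of one type, and adjacent columns meet along whole vertical edges.
So it has FLC. The return module lies in $\ZZ\times(\ZZ+\theta\ZZ)$ and
contains $(0,1)$ and $(1,\pm\theta)$. For rational $\theta$, it is a
lattice, and $\beta>0$. For irrational $\theta$, it has rank $3$, the map
$M$ has the eigenvalue $2$ on $\ker\pi$, and $\beta=0$.

\section{Comments}

For primitive substitutions with finitely many prototiles up to
translation, the internal spaces introduced in \cite{BMS} are all that is
needed. The question raised there has the following answer: the sets
$\Lambda_i$ are pure point diffractive exactly when {\bf PV} holds and
\[
 \sum_i\vol(T_i)\,\mu(\Omega_i)<2 .
\]
Iterating \eqref{ifs} on a large ball gives upper bounds that decrease to
the left-hand side. As the inequality is strict, it is confirmed after
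finitely many steps whenever it is true.

Since {\bf PV} implies FLC, every primitive substitution of infinite local
complexity has $\beta=0$, and none of its decorations is pure point
diffractive. Legality, on the other hand, cannot be dropped. Shift the
lower half of the square tiling sideways by $1/2$. The result is fixed by
the substitution with $Q=3$ and is pure point diffractive, but it is not
repetitive.

The integer $r$ plays the part of the coincidence rank of \cite{BKw,BKe}.
We have not shown that $r=1$ for all irreducible Pisot substitutions of
the line, which is the Pisot substitution conjecture. By Theorem
\ref{main}, it would suffice to place more than half of the intensity of
one letter in Bragg peaks.

\end{document}
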